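\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{The Complexity of Modularity Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modularity density is a score for vertex partitions, proposed in 2008 as a remedy for the
resolution limit of modularity. Whether maximising it is NP-hard has remained open. We show
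that it is, and indeed that the maximum is NP-hard to approximate within a factor
$n^{1/3-\eps}$ on $n$-vertex graphs of maximum degree at most $31$.

We also show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, no polynomial-time algorithm achieves
a factor $n^{1-\eps}$ on these graphs. The exponent is best possible, since the partition into
connected components is within a factor $n$ of optimal. Both results extend, with a different
degree bound, to each rational resolution parameter strictly between $0$ and $1$.
\end{abstract}

\section{Introduction and results}\label{sec.intro}

In this paper we study how hard it is to maximise the modularity density of a graph. (All
terms are defined in Section~\ref{subsec.defns}.) The best known score for a clustering is the
modularity of Newman and Girvan~\cite{NG}. It has a resolution limit~\cite{FB}: in a large
graph, an optimal partition may merge small groups even when they are well separated. In
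response, Li, Zhang, Wang, Zhang and Chen~\cite{Li} introduced modularity density. Here each
part earns its average internal degree and pays its average external degree, so its
contribution does not depend on the size of the host graph. Many exact and heuristic methods
have since been designed to maximise this score, see for example~\cite{CKLS,CNF,SI,SMT}.

The complexity of the problem, however, has not been known. It is called NP-hard in~\cite{Li},
but Costa~\cite{Costa} pointed out that the reason given there is not a proof. Sukeda,
Miyauchi and Takeda~\cite{SMT} proved hardness for a variant, and record the original problem
as open.

We approach the question through the expansion of small sets. A part makes a positive
contribution exactly when its edge boundary is less than half its volume, and in a graph of
bounded degree no part contributes more than a constant. Thus if every small set has a boundary
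of at least half its volume, then few parts can contribute and the modularity density is low.
Many disjoint small sets which fail to expand in this way make it high. We shall see that it is
hard to tell these two situations apart.

The main result is Theorem~\ref{thm.main}. It rests on Proposition~\ref{prop.transfer}, which
turns a packing problem on digraphs into modularity density, and on
Propositions~\ref{prop.indep} and~\ref{prop.clique}, which supply hard digraphs. These are
stated in Section~\ref{subsec.results}. Section~\ref{sec.proofs} proves
Proposition~\ref{prop.transfer} and deduces the theorem, and Section~\ref{sec.constr} builds
the digraphs. Section~\ref{sec.lambda} treats other values of the resolution parameter, and
Section~\ref{sec.open} gives two open questions.

\subsection{Definitions}\label{subsec.defns}

\subsubsection*{Graph definitions}

Graphs are simple and unweighted, and $n$ always denotes the number of vertices of the graph
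$G$. For a vertex set $A$ we write $\bar A$ for its complement, $e(A)$ for the number of edges
with both ends in $A$, and $\vol(A)$ for the sum of the degrees $d_v$ over $v\in A$. If $B$ is
disjoint from $A$ then $e(A,B)$ counts the edges joining $A$ to $B$. The independence number of
a graph $H$ is $\alpha(H)$.

\subsubsection*{Modularity density definitions}

The \emph{excess} of a vertex set $A$ in $G$ is
\[
\ex(A)=2e(A)-e(A,\bar A)=4e(A)-\vol(A).
\]
We call $A$ a \emph{community} if $\ex(A)>0$, or equivalently if
$e(A,\bar A)<\frac12\vol(A)$. These are the communities in the weak sense of Radicchi et
al.~\cite{Rad}. The score of a vertex partition $\cA$, and the \emph{(maximum) modularity
density} of $G$, are
\[
D_\cA(G)=\sum_{A\in\cA}\frac{\ex(A)}{|A|}
\qquad\text{and}\qquad
D^*(G)=\max_\cA D_\cA(G).
\]
A part $A$ contributes at most the average degree of $G[A]$, which is less than $|A|$. Hence
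$D^*(G)<n$. If $G$ has an edge, the partition into connected components scores at least $1$,
and so it is within a factor $n$ of optimal.

\subsubsection*{Digraph definitions}

Let $J$ be an orientation of a simple graph, in which each vertex $v$ has a \emph{supply}
$\sigma(v)\in\{-1,0,1\}$. Write $d^+(v)$ for the out-degree of $v$ and $d_J(v)$ for its total
degree, and let $w(v)=d^+(v)-\sigma(v)$ be its \emph{weight}. We call $J$ a \emph{supply
digraph} if
\[
d_J(v)\le 4w(v)\le 8\qquad\text{for each vertex } v.
\]
We extend $\sigma$ and $w$ additively to sets. The \emph{gain} of a vertex set $B$ is
\[
\gamma(B)=\sigma(B)-\out(B),
\]
where $\out(B)$ is the number of arcs from $B$ to its complement. Finally, let
\[
\Phi(J)=\max\sum_i\frac{\gamma(B_i)}{|B_i|},
\]
where the maximum is over all collections, possibly empty, of disjoint non-empty vertex sets
$B_i$.

\subsubsection*{Complexity definitions}

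An algorithm \emph{approximates $D^*$ within a factor $\rho$} if it returns a number between
$D^*(G)/\rho$ and $D^*(G)$. In particular this covers algorithms which find a partition with
such a score. The assumption $\mathrm{FPT}\ne\mathrm{W[1]}$ says that no algorithm decides
whether an $N$-vertex graph has a $k$-clique in time $f(k)N^{O(1)}$ with $f$ computable. It
follows from the Exponential Time Hypothesis, see~\cite{Cygan}.

\subsection{Statement of results}\label{subsec.results}

\subsubsection*{Hardness of modularity density}

\begin{theorem}\label{thm.main}
Consider $n$-vertex graphs $G$ of maximum degree at most $31$.
\begin{enumerate}[label=(\alph*)]
\item Computing $D^*(G)$ is NP-hard. Indeed, for each $0<\eps<1/3$ it is NP-hard to
approximate $D^*(G)$ within a factor $n^{1/3-\eps}$.
\item Suppose that $\mathrm{FPT}\ne\mathrm{W[1]}$, and let $0<\eps<1/2$. Then no
polynomial-time algorithm distinguishes the case $D^*(G)\ge n^{1-\eps}$ from the case
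$D^*(G)\le n^{\eps}$, and none approximates $D^*(G)$ within a factor $n^{1-\eps}$.
\end{enumerate}
\end{theorem}

Part (a) answers the question from~\cite{Costa,SMT}. Part (b) shows, under a stronger
assumption, that in the worst case no efficient method improves by a power of $n$ on the
guarantee given by the connected components.

\subsubsection*{From digraphs to graphs}

The first proposition lets us work with $\Phi$ in place of $D^*$. This has two advantages: arcs
entering a set cost nothing, and the sets need not cover all the vertices.

\begin{proposition}\label{prop.transfer}
There is a constant $c_0$ such that, from a supply digraph $J$ with $M$ vertices, we can
construct in polynomial time a graph $G$ with maximum degree at most $31$, with
$M\le n\le c_0M$, and with
\[
4\Phi(J)\le D^*(G)\le 4\Phi(J)+341.
\]
Moreover, some partition of $G$ into communities scores at least $4\Phi(J)$.
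\end{proposition}

\subsubsection*{Two families of digraphs}

In the first family, sets of positive gain are easy to find, and the difficulty lies in
choosing many disjoint ones.

\begin{proposition}\label{prop.indep}
From a graph $H$ with $N$ vertices we can construct in polynomial time a supply digraph $J$
with at most $7N^3$ vertices such that $\alpha(H)/7\le\Phi(J)\le\alpha(H)$.
\end{proposition}

In the second family, it is hard to tell whether there is even one small set of positive gain.

\begin{proposition}\label{prop.clique}
Fix an integer $C\ge2$. From a graph $H$ with $N$ vertices and an integer $k\ge3$ we can
construct, in time polynomial in $k^kN$, an integer $Q\ge N$ and a supply digraph $J$ with
between $Q^C$ and $Q^{C+6}$ vertices such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $H$ has a $k$-clique then $\Phi(J)\ge Q^{C-4}$.
\item If $H$ has no $k$-clique then each set of positive gain has more than $Q^{C-2}$
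vertices, and $\Phi(J)\le Q^8$.
\end{enumerate}
\end{proposition}

\subsubsection*{Partitions into communities}

An optimal partition may have a part of negative excess, and for this reason
Costa~\cite{Costa} suggested adding the constraint that each part be a community. By its last
sentence, Proposition~\ref{prop.transfer} holds also for the constrained maximum. The deduction
of Theorem~\ref{thm.main} therefore gives the following.

\begin{corollary}
Theorem~\ref{thm.main} remains true if we maximise only over partitions in which each part is a
community.
\end{corollary}

\subsection{Relation to existing results and our contribution}

\paragraph*{Complexity of modularity density.}
The closest earlier work is that of Sukeda, Miyauchi and Takeda~\cite{SMT}. They prove that it
is NP-hard to maximise $D_\cA(G)$ exactly when the one-part partition is forbidden, and they
note that this does not give hardness of the original problem. They also prove that the
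auxiliary problem arising in column generation is NP-hard. On the positive side, a single set
maximising $\ex(A)/|A|$ can be found in polynomial time, as shown by Miyauchi and
Kakimura~\cite{MK}. We know of no earlier inapproximability result for $D^*$.

\paragraph*{Complexity of modularity.}
Newman--Girvan modularity is NP-hard to maximise~\cite{Brandes}, is APX-hard~\cite{DD}, and has
no multiplicative approximation at all unless $\mathrm{P}=\mathrm{NP}$~\cite{DLT}. The last
result comes from the difficulty of deciding whether the optimum is positive, and good additive
approximations do exist~\cite{DLT,KMM}. The hardness of modularity density is of a different
kind: the optimum always lies between $1$ and $n$, and Theorem~\ref{thm.main}(b) separates
values near the two ends of this range.

\paragraph*{Expanders and gap reductions.}
We use three published results: the inapproximability of the independence number, due to
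H{\aa}stad~\cite{Hastad} and in its NP-hardness form to Zuckerman~\cite{Zuck}; the Ramanujan
graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}; and the lossless expanders of Guruswami,
Umans and Vadhan~\cite{GUV}. Each is stated where it is needed. That the last construction is
linear in characteristic $2$ was observed by Cheraghchi~\cite{Cher}. Measuring edge density by
means of an orientation goes back to Hakimi~\cite{Hakimi}. In our second family, a set of
positive gain corresponds to a violation of Hall's condition, and the exact problem of finding
a small violation was shown to be W[1]-hard by Gaspers et al.~\cite{Gaspers}. The general idea
of creating a gap by combining an instance with an explicit pseudorandom object appears in work
of Umans~\cite{Umans} and, in the parameterised setting, of Lin~\cite{Lin}.

\paragraph*{Key contributions of this paper.}
We prove that maximising modularity density is NP-hard, even for graphs of bounded degree, and
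assuming $\mathrm{FPT}\neq\mathrm{W[1]}$ we determine its approximability up to a factor
$n^{\eps}$. The main technical step is the set system in Section~\ref{subsec.clique}. There a
clique yields a partition into small dense pieces, while lossless expansion stops a mixture of
partial cliques from being as dense until it is very large.

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Proposition~\ref{prop.transfer}}

We need a graph which can absorb spare edges without creating small communities. Taking the
graphs of~\cite{LPS} over a prime field of suitable size gives the following.

\begin{lemma}[\cite{LPS}]\label{lem.lps}
For each prime $p\equiv1\pmod4$ there is a constant $c$ such that, given $L\ge1$, we can
construct in time polynomial in $L$ a simple $(p+1)$-regular graph, on a set $Z$ with
$L\le|Z|\le cL$, whose second largest adjacency eigenvalue is at most $2\sqrt p$.
\end{lemma}

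Let $Y\subseteq Z$. Splitting the indicator vector of $Y$ into a constant vector and a vector
orthogonal to the constants gives the standard bound
\begin{equation}\label{eq.mix}
2e(Y)\le\Big(\frac{(p+1)|Y|}{|Z|}+2\sqrt p\Big)|Y|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.transfer}]
Apply Lemma~\ref{lem.lps} with $p=29$ and $L=8M$. To form $G$, take the disjoint union of this
graph with the undirected graph underlying $J$. Then join each $v\in V(J)$ to $4w(v)-d_J(v)$
vertices of $Z$, using each vertex of $Z$ at most once. This is possible since at most $8M$
edges are added. Each $v\in V(J)$ now has degree $4w(v)\le8$, and each vertex of $Z$ has degree
$30$ or $31$. Also $M\le n\le c_0M$ for a constant $c_0$.

Let $B\subseteq V(J)$. Counting each arc at its tail gives
$e(B)=\sum_{v\in B}d^+(v)-\out(B)$, and so
\begin{equation}\label{eq.exgain}
\ex(B)=4e(B)-4w(B)=4\gamma(B).
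\end{equation}

For the lower bound, take disjoint sets $B_i$ attaining $\Phi(J)$. We may assume that they all
have positive gain, so they are communities by~\eqref{eq.exgain}. Let $R$ consist of all other
vertices of $G$. Then $Z\subseteq R$ and $\bar R\subseteq V(J)$, so
\[
\ex(R)\ge30|Z|-\vol(V(J))\ge 30|Z|-8M>0.
\]
Thus $R$ and the sets $B_i$ partition $G$ into communities, with score at least $4\Phi(J)$.

For the upper bound, let $\cA$ be any partition. At most $11$ parts contain more than $|Z|/12$
vertices of $Z$, and each contributes at most $31$, giving at most $341$ in total. Let $A$ be
any other part, and write $B=A\cap V(J)$ and $Y=A\cap Z$. By~\eqref{eq.mix},
\[
2e(Y)\le(2.5+2\sqrt{29})|Y|\le13.5\,|Y|.
\]
Also $\vol(Y)\ge30|Y|+e(B,Y)$ and $e(B,Y)\le|Y|$. Hence
\[
\ex(A)-\ex(B)=4e(Y)+4e(B,Y)-\vol(Y)\le4e(Y)-27|Y|\le0.
\]
So if $\ex(A)>0$ then $B$ is non-empty, and $\ex(A)/|A|\le4\gamma(B)/|B|$
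by~\eqref{eq.exgain}. The sets $B$ arising from different parts are disjoint. Therefore these
parts contribute at most $4\Phi(J)$ in total, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{subsec.deduce}

\begin{proof}[Proof of (a)]
Given a graph $H$ with $N$ vertices, apply Proposition~\ref{prop.indep} and then
Proposition~\ref{prop.transfer}. The resulting graph $G$ has $n\le7c_0N^3$ and, since
$\alpha(H)\ge1$,
\[
\tfrac47\,\alpha(H)\le D^*(G)\le345\,\alpha(H).
\]
Approximating $D^*(G)$ within $n^{1/3-\eps}$ would thus approximate $\alpha(H)$ within
$O(N^{1-3\eps})$, which is at most $N^{1-\eps}$ for large $N$. But for each $\eps>0$ it is
NP-hard to approximate $\alpha(H)$ within $N^{1-\eps}$~\cite{Zuck}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $C=\lceil12/\eps\rceil$. Given $H$ and $k\ge3$, apply Proposition~\ref{prop.clique} and
then Proposition~\ref{prop.transfer}. By first adding isolated vertices to $H$ we may assume
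that $N$, and hence $Q$, exceeds any given constant. Then $Q^C\le n\le Q^{C+7}$. If $H$ has a
$k$-clique then
\[
D^*(G)\ge Q^{C-5}\ge Q^{(1-\eps)(C+7)}\ge n^{1-\eps},
\]
and otherwise
\[
D^*(G)\le4Q^8+341\le Q^9\le n^{\eps}.
\]
A polynomial-time algorithm distinguishing these cases would decide whether $H$ has a
$k$-clique in time $(k^kN)^{O(1)}$, with the exponent independent of $k$. This would give
$\mathrm{FPT}=\mathrm{W[1]}$. Finally, an approximation within $n^{1-\eps}$ would distinguish
$D^*(G)\ge n^{1-\eps/3}$ from $D^*(G)\le n^{\eps/3}$.
\end{proof}

\section{Constructions}\label{sec.constr}

Both constructions use the same gadget. Given distinct vertices $x_1,\dots,x_s$ with $s\ge2$, a
\emph{comb} with these \emph{targets} consists of new vertices $u_1,\dots,u_{s-1}$ and the arcs
\[
u_iu_{i+1}\ \ (1\le i\le s-2),\qquad u_ix_i\ \ (1\le i\le s-1),\qquad u_{s-1}x_s.
\]
The \emph{root} $u_1$ has supply $1$ and the other $u_i$ have supply $0$. So the root has
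degree $2$ and weight $1$, and the other $u_i$ have degree $3$ and weight $2$, as is allowed in
a supply digraph. A set $B$ \emph{holds} the comb if it contains all its vertices and all its
targets.

We regard $\gamma(B)$ as a sum over $v\in B$, where $v$ contributes its supply minus the number
of its out-neighbours outside $B$.

\begin{lemma}\label{lem.comb}
The vertices of a comb contribute $1$ to $\gamma(B)$ if $B$ holds the comb, and at most $0$
otherwise.
\end{lemma}

\begin{proof}
This is clear if $B$ holds the comb or if the root is not in $B$. In the remaining case some
arc of the comb leaves $B$, because all its vertices and targets can be reached from the root.
This arc cancels the supply of the root.
\end{proof}

\subsection{Construction for Proposition~\ref{prop.indep}}

\begin{proof}[Proof of Proposition~\ref{prop.indep}]
For each vertex $v$ of $H$, let $F_v$ consist of the edges at $v$ together with $N+1-d_v$ new
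elements used only for $v$. Then $|F_v|=N+1$, and each element lies in at most two of these
sets. For $u\ne v$, the sets $F_u$ and $F_v$ meet exactly when $u$ and $v$ are adjacent.

For each element take a directed triangle with supplies $0$, and mark one of its vertices. For
each $v$ add a comb, with $N$ vertices, whose targets are the marked vertices of the elements
of $F_v$. Each vertex of a triangle has weight $1$ and degree at most $4$, so we have a supply
digraph. It has at most $N^2+3N(N+1)\le7N^2$ vertices. Let $J$ consist of $N$ disjoint copies
of it.

Take a largest independent set $I$ in $H$. In each copy, and for each $v\in I$, form the set
consisting of the comb for $v$ and the triangles of the elements of $F_v$. These $N\alpha(H)$
sets are disjoint. No arc leaves any of them, so each has gain $1$, and each has size
$4N+3\le7N$. Hence $\Phi(J)\ge\alpha(H)/7$.

Conversely, suppose that a non-empty set $B$ holds exactly $t$ combs. Then $|B|\ge Nt$. Also
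$\gamma(B)\le t$, by Lemma~\ref{lem.comb} and since the triangles have no supply. Thus
$\gamma(B)/|B|\le1/N$, and a set of positive gain holds at least one comb. Given disjoint sets
of positive gain, choose one comb held by each. The chosen combs have disjoint sets of targets,
so those in any one copy correspond to an independent set of $H$. There are therefore at most
$N\alpha(H)$ sets, and $\Phi(J)\le\alpha(H)$.
\end{proof}

\subsection{Construction for Proposition~\ref{prop.clique}}\label{subsec.clique}

We proceed in three steps. We first obtain a family of shifts in an abelian group from a
lossless expander. We use the shifts to define a set system, and then turn the set system into
a supply digraph.

Let $b$ be the least integer such that $2^b\ge8C^2k^4$ and $2^{Cbk}\ge N$, and set
\[
q=2^{Cb},\qquad Q=q^k,\qquad T=Q^{C-1},\qquad \delta=\frac1{4k^2},\qquad K=\binom k2.
\]
By the minimality of $b$,
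\[
N\le Q\le\max\{(16C^2k^4)^{Ck},\,2^{Ck}N\}.
\]
It therefore suffices to build $J$ in time polynomial in $Q$. We shall also use that
$2K\le q$ and $3q\le q^3\le Q$.

\subsubsection*{A family of shifts}

\begin{theorem}[{\cite[Theorem 3.3]{GUV}}]\label{thm.guv}
Let $h,m,r$ be positive integers, let $E$ be an irreducible polynomial of degree $r$ over
$\FF_q$, and let $V$ be the set of polynomials over $\FF_q$ of degree less than $r$. For
$t\in\FF_q$ define $\psi_t:V\to\FF_q^m$ by
\[
\psi_t(f)=\big(f(t),\ (f^h\bmod E)(t),\ \dots,\ (f^{h^{m-1}}\bmod E)(t)\big).
\]
Then each $W\subseteq V$ with $|W|\le h^m$ satisfies
\[
\sum_{t\in\FF_q}|\psi_t(W)|\ge\big(q-(r-1)(h-1)m\big)|W|.
\]
\end{theorem}

We need a version in which the maps act by translations, so that several of them commute.

\begin{lemma}\label{lem.shifts}
In time polynomial in $Q$ we can construct a set $\Lambda$ of size $Q$, an abelian group
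$\Gamma$ of order $qQ^C$, and maps $\varphi_t:\Lambda\to\Gamma$ for $t\in\FF_q$, such that each
$W\subseteq\Lambda\times\Gamma$ with $|W|\le T$ satisfies
\[
\sum_{t\in\FF_q}\big|\{g+\varphi_t(a):(a,g)\in W\}\big|\ge(1-\delta)q|W|.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm.guv} with $h=2^{(C-1)b}$, $m=Ck$ and $r=m+k+1$. Then $h^m=T$ and
\[
(r-1)(h-1)m\le2C^2k^2\,2^{-b}q\le\delta q.
\]
Since $q$ and $h$ are powers of $2$, each $\psi_t$ is linear over $\FF_2$. Let $U_t$ be its
kernel, and let $U_t^\perp$ be the space of $\FF_2$-linear functionals on $V$ which vanish on
$U_t$. Then $|U_t^\perp|\le q^m$.

Let $\ell=\log_2Q$. Choose $\FF_2$-linear functionals $\pi_1,\dots,\pi_\ell$ on $V$ in turn, so
that
\[
\pi_j\notin U_t^\perp+\mathrm{span}(\pi_1,\dots,\pi_{j-1})\qquad\text{for each } t\in\FF_q.
\]
This is possible because at most $q\cdot q^m2^{\ell-1}<q^r$ functionals are excluded at each
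step. The restrictions of $\pi_1,\dots,\pi_\ell$ to each $U_t$ are linearly independent. Hence
$\pi=(\pi_1,\dots,\pi_\ell)$ maps each $U_t$ onto $\Lambda=\FF_2^\ell$. Let $\Gamma=\ker\pi$,
which has order $q^r/Q=qQ^C$. For each $a\in\Lambda$ and $t\in\FF_q$ choose $u_t(a)\in U_t$
with $\pi(u_t(a))=a$, and set
\[
\varphi_t(a)=u_0(a)-u_t(a)\in\Gamma.
\]

The map $(a,g)\mapsto g+u_0(a)$ is a bijection from $\Lambda\times\Gamma$ to $V$. Let $W'$ be
the image of $W$. Since $u_t(a)\in U_t$, we have
$\psi_t(g+\varphi_t(a))=\psi_t(g+u_0(a))$. So the $t$-th set in the lemma has at least
$|\psi_t(W')|$ elements, and the inequality follows from Theorem~\ref{thm.guv}. All the
choices, including that of $E$, can be made by exhaustive search in time polynomial in
$|V|=qQ^{C+1}$.
\end{proof}

\subsubsection*{A system of planes}

The \emph{points} of our system are the elements of $X=\FF_q^k\times\Gamma$. For
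$I\subseteq[k]$, an \emph{$I$-flat} is a triple $(a,z,g)$ with $a\in\Lambda^I$,
$z\in\FF_q^{[k]\setminus I}$ and $g\in\Gamma$. We call the $a_i$ its \emph{labels}. It contains
the $q^{|I|}$ points
\[
\Big(y,\ g+\sum_{i\in I}\varphi_{y_i}(a_i)\Big),
\qquad\text{where $y\in\FF_q^k$ agrees with $z$ outside $I$.}
\]
Different triples always count as different flats. An $\emptyset$-flat is just a point. We call
an $\{i\}$-flat an \emph{$i$-line}, and for $i\neq j$ we call an $\{i,j\}$-flat a \emph{plane}.
Notice that, for given $I$ and given labels, each point lies in exactly one $I$-flat.

Let $j\in I$. The \emph{$j$-slices} of the $I$-flat $(a,z,g)$ are $q$ flats of type
$I\setminus\{j\}$, one for each $t\in\FF_q$. The slice for $t$ is obtained by deleting the
label $a_j$, setting $z_j=t$, and replacing $g$ by $g+\varphi_t(a_j)$. The $j$-slices partition
the points of the flat.

\begin{lemma}\label{lem.slices}
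If $\cW$ is a family of at most $T$ $I$-flats and $j\in I$, then the flats in $\cW$ have at
least $(1-\delta)q|\cW|$ distinct $j$-slices.
\end{lemma}

\begin{proof}
Group the flats in $\cW$ according to $z$ and the labels other than $a_j$. Slices are distinct
if they come from different groups, or from different values of $t$. Within a group, a flat is
determined by the pair $(a_j,g)$, and its slice for $t$ is determined by $g+\varphi_t(a_j)$.
Now apply Lemma~\ref{lem.shifts} to each group and add.
\end{proof}

Identify $V(H)$ with a subset of $\Lambda$, and call a plane \emph{allowed} if its two labels
are adjacent vertices of $H$. The next lemma compares the number of allowed planes in a family
with the number of points they cover.

\begin{lemma}\label{lem.planes}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $H$ has a $k$-clique, then $X$ can be partitioned into $|\Gamma|$ sets of size $Q$,
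each of which contains at least $KQ/q^2$ allowed planes.
\item Suppose that $H$ has no $k$-clique. If $\cU$ is a family of at most $T/q$ allowed planes
and $S$ is the set of points they cover, then $q^2|\cU|\le(K-\frac12)|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
Let $a_1,\dots,a_k$ form a clique. The $[k]$-flats with these labels partition $X$ into
$|\Gamma|$ sets of size $Q$. For each of the $K$ pairs $\{i,j\}$, repeated slicing divides each
of these sets into $q^{k-2}$ planes with labels $a_i$ and $a_j$, and these planes are allowed.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\cU_{ij}$ be the family of $\{i,j\}$-flats in $\cU$, and let $S_{ij}$ be the set of points
they cover. These planes have at most $q|\cU|\le T$ $j$-slices. So we may apply
Lemma~\ref{lem.slices} first to the planes and then to their slices, to obtain
\begin{equation}\label{eq.Sij}
|S_{ij}|\ge(1-\delta)^2q^2|\cU_{ij}|\ge(1-2\delta)q^2|\cU_{ij}|.
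\end{equation}

Next let $\cL_i$ be the family of all $i$-lines which are slices of planes in $\cU$. Again
$|\cL_i|\le q|\cU|\le T$. By Lemma~\ref{lem.slices} these lines cover at least
$(1-\delta)q|\cL_i|$ points, all lying in $S$. In particular $q|\cL_i|\le2|S|$. Each line has
$q$ points, so at most $\delta q|\cL_i|\le2\delta|S|$ points lie on two or more lines of
$\cL_i$. Call a point \emph{good} if, for every $i$, it lies on at most one line of $\cL_i$.
Then all but at most $2k\delta|S|$ points of $S$ are good.

We claim that no good point $x$ belongs to all $K$ sets $S_{ij}$. Suppose that it does. Then
for each $i$ it lies on exactly one line of $\cL_i$, with label $a_i$ say. For each pair
$\{i,j\}$ take a plane in $\cU_{ij}$ containing $x$. Its two slices through $x$ belong to
$\cL_i$ and $\cL_j$, so its labels are $a_i$ and $a_j$. The plane is allowed, so $a_i$ and
$a_j$ are adjacent. Thus $a_1,\dots,a_k$ form a $k$-clique, a contradiction.

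By the claim and~\eqref{eq.Sij},
\[
(1-2\delta)q^2|\cU|\le\sum_{i<j}|S_{ij}|\le(K-1+2k\delta)|S|.
\]
Since $2\delta(k+K)=\delta k(k+1)\le\frac12$, we have
$K-1+2k\delta\le(1-2\delta)(K-\frac12)$. This completes the proof.
\end{proof}

\subsubsection*{The supply digraph}

\begin{proof}[Proof of Proposition~\ref{prop.clique}]
Each allowed plane is given $2q^2$ combs, and each point is given $2K-1$ \emph{drains}. A drain
of a point $x$ is a directed path. It has one vertex of supply $0$, called a \emph{port}, for
each comb of each allowed plane through $x$, and these are followed by a last vertex of supply
$-1$. The targets of a comb are its ports in the $(2K-1)q^2$ drains of the points of its plane.
Each vertex of a drain has weight $1$ and degree at most $3$, so this defines a supply
digraph~$J$.

Let us count the vertices. A point lies in at most $KN^2$ allowed planes, so a drain has at
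most $2q^2KN^2\le Q^3$ ports. Each port is the target of one comb, and each comb has fewer
vertices than targets. Hence, for $S\subseteq X$, the drains of $S$ and the combs of the
allowed planes contained in $S$ have in total at most
\begin{equation}\label{eq.size}
(2K-1)(2Q^3+1)|S|\le Q^4|S|
\end{equation}
vertices. Since $|X|=qQ^{C+1}\le Q^{C+2}$, the digraph $J$ has between $Q^C$ and $Q^{C+6}$
vertices. Clearly it can be built in time polynomial in $Q$.

Suppose that $H$ has a $k$-clique. For each set $S$ in the partition of
Lemma~\ref{lem.planes}(i), let $B_S$ consist of the drains of $S$ and the combs of the allowed
planes contained in $S$. No arc leaves $B_S$, so
\[
\gamma(B_S)\ge2q^2\cdot KQ/q^2-(2K-1)Q=Q.
\]
The sets $B_S$ are disjoint, there are $|\Gamma|\ge Q^C$ of them, and $|B_S|\le Q^5$
by~\eqref{eq.size}. Thus $\Phi(J)\ge Q^{C-4}$, which proves (i).

Now suppose that $H$ has no $k$-clique, and let $\gamma(B)>0$. Let $\cU$ be the family of
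allowed planes which have a comb held by $B$, and let $S$ be the set of points they cover. By
Lemma~\ref{lem.comb}, the combs contribute at most $2q^2|\cU|$ to $\gamma(B)$. Each drain of a
point of $S$ meets $B$. Following such a drain from a vertex in $B$, we either find an arc
leaving $B$ or reach the last vertex inside $B$. So this drain contributes at most $-1$. The
other drains contribute at most $0$. Therefore
\[
0<\gamma(B)\le2q^2|\cU|-(2K-1)|S|.
\]
By Lemma~\ref{lem.planes}(ii) this forces $|\cU|>T/q$, and so $|B|\ge|\cU|>Q^{C-2}$. It follows
that there are at most $Q^8$ disjoint sets of positive gain. Since always $\gamma(B)\le|B|$, we
conclude that $\Phi(J)\le Q^8$, which proves (ii).
\end{proof}

\section{Varying the resolution}\label{sec.lambda}

Li et al.~\cite{Li} also define a version of their score with a parameter $0\le\lambda\le1$.
Here the excess is replaced by
\[
\ex_\lambda(A)=4\lambda e(A)-2(1-\lambda)e(A,\bar A)=4e(A)-2(1-\lambda)\vol(A).
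\]
Write $D^*_\lambda(G)$ for the resulting maximum, so that $D^*=D^*_{1/2}$. The two extreme
cases behave well. For $\lambda=0$ the one-part partition is optimal. For $\lambda=1$ we are
maximising the sum of the average degrees of the parts, and a maximum matching achieves at
least half the optimum~\cite{Aziz}. At every rational value in between, the hardness persists.

\begin{proposition}\label{prop.lambda}
For each rational $0<\lambda<1$ there are constants $c_1,c_2>0$ such that, from a supply
digraph $J$ with $M$ vertices, we can construct in polynomial time a graph $G$ with maximum
degree at most $c_2$, with $M\le n\le c_2M$, and with
\[
c_1\Phi(J)\le D^*_\lambda(G)\le2c_1\Phi(J)+c_2.
\]
Hence Theorem~\ref{thm.main} holds for $D^*_\lambda$, with $c_2$ in place of $31$.
\end{proposition}

\begin{proof}
Write $1-\lambda=r/s$ with $r$ and $s$ positive integers. Fix a multiple $t\ge8r$ of $r$ such
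that $t(t-1)/(1-\lambda)\ge t(t-1)+8r$. Fix also a prime $p\equiv1\pmod4$ such that
$2\sqrt p+2\le(1-\lambda)(p+1)/2$.

Replace each vertex $v$ of $J$ by a clique $W_v$ on $t$ vertices. Replace each arc by $r$ edges
between the corresponding cliques, in such a way that all these edges together form a matching.
This is possible since $d_J(v)\le8$. Next add edges from the cliques to distinct vertices of a
set $Z$, spread as evenly as possible within each clique, until
\[
(1-\lambda)\vol(W_v)=t(t-1)+2rw(v)\qquad\text{for each } v.
\]
The choice of $t$ ensures that the number of edges needed is a non-negative integer. Let $W$ be
the union of the cliques. On $Z$ place the graph from Lemma~\ref{lem.lps} with
$L=\lceil\vol(W)/\lambda\rceil$. This defines $G$, which has bounded degree and $O(M)$
vertices.

For $B\subseteq V(J)$ let $W_B$ be the union of the cliques $W_v$ with $v\in B$. Counting edges
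as in~\eqref{eq.exgain} gives
\[
\ex_\lambda(W_B)=4r\gamma(B).
\]
Any set $R\supseteq Z$ has $\ex_\lambda(R)\ge2\lambda(p+1)|Z|-2\vol(W)>0$. So the lower bound
follows as before, with $c_1=4r/t$.

For the upper bound, consider any partition. Fewer than $2/(1-\lambda)$ parts contain more than
$(1-\lambda)|Z|/2$ vertices of $Z$, and these contribute a bounded amount. Let $A$ be any other
part and let $Y=A\cap Z$. By~\eqref{eq.mix} and the choice of $p$,
\[
\ex_\lambda(A)-\ex_\lambda(A\setminus Y)\le4e(Y)+4|Y|-2(1-\lambda)(p+1)|Y|\le0.
\]

We now round $A\setminus Y$ to a union of cliques, one clique at a time. Degrees within a
clique differ by at most $2$, so each $u\in W$ satisfies $t-3\le(1-\lambda)d_u\le t+2$. Suppose
that the current set contains $x$ vertices of $W_v$. If $x\le t/2$ we delete them, which
increases $\frac12\ex_\lambda$ by at least
\[
x(t-3)-x(x-1)-2x=x(t-x-4)\ge0.
\]
If $x>t/2$ we add the rest of $W_v$, which increases $\frac12\ex_\lambda$ by at least
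\[
t(t-1)-x(x-1)-(t-x)(t+2)=(t-x)(x-3)\ge0.
\]
Thus $\ex_\lambda(A)\le4r\gamma(B)$, where $B$ is the set of $v$ with $|A\cap W_v|>t/2$. We
have $|A|\ge t|B|/2$, and the sets $B$ arising from different parts are disjoint. Hence these
parts contribute at most $2c_1\Phi(J)$ in total, and the upper bound follows.

The deductions in Section~\ref{subsec.deduce} are unaffected by the change of constants, which
gives the last assertion.
\end{proof}

\section{Open questions}\label{sec.open}

Our optimal bound needs the assumption $\mathrm{FPT}\ne\mathrm{W[1]}$, and from
$\mathrm{P}\ne\mathrm{NP}$ alone we obtain only the exponent $1/3$. The reason is that a clique
is represented in Section~\ref{subsec.clique} by $q^k$ points, so that the reduction is not
polynomial in $k$.

\begin{open}
Is it NP-hard to approximate $D^*(G)$ within a factor $n^{1-\eps}$ for each $\eps>0$?
\end{open}

We have not tried to optimise the degree bound $31$, which comes from the expander used in
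Proposition~\ref{prop.transfer}. That expander also puts our graphs far from any minor-closed
class, so the following cases are untouched.

\begin{open}
What is the complexity of computing or approximating $D^*(G)$ when $G$ is cubic, or when $G$ is
planar?
\end{open}

\end{document}
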